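# Dynamical relaxation of a whole block of spins after a critical quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the full reduced state of $\ell$ adjacent spins relaxes after a critical or noncritical quench of the quantum XY chain. We determine its trace distance from the steady state up to constant factors, uniformly in $\ell$ and in the time $t$. The relaxation time grows as $\ell^z$, generically with $z=4/3$, $2$ or $4$. At $t=s\ell^z$ we obtain the exact limits of the trace distance and the fidelity. For a noncritical Ising quench the fidelity tends to $e^{-3N}$, where $N\propto s^{-3}$ is the mean number of quasiparticle pairs left in the block. For a quench from a critical point to a commensurate phase it tends to a Fredholm determinant. We also prove that the two crossover exponents near a critical initial point, previously fitted as $2.0$ and $2.5$, are $2$ and $4$.

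## I. Introduction

A basic question about an isolated quantum system is how it approaches its steady state. In free-fermion chains the steady state is a generalized Gibbs ensemble (GGE), and local observables approach it as universal powers of time.

For the XY chain, two-point correlators decay as $t^{-3/2}$, $t^{-1/2}$ or $t^{-3/4}$ after a quench to the commensurate phase, the incommensurate phase or their boundary [1,2]. Zou and Ding [3] found that a critical initial state can change $t^{-3/2}$ to $t^{-1}$ and $t^{-3/4}$ to $t^{-1/2}$. Near such a state they fitted two crossover exponents, whose derivation remained open. Their stationary-phase analysis has been extended to other chains [4,5]. General power-law estimates are known for observables of fixed support [6,7].

Less is known about the complete state of a large block. For noncritical Ising quenches, Fagotti and Essler [8] found numerically that a normalized Frobenius distance behaves as $\ell^2t^{-3/2}$, and inferred a relaxation time $\ell^{4/3}$. Parez and Alba [9] studied reduced fidelities within the quasiparticle picture. Sui and Zhang [10] recently computed the Bures distance numerically, including critical and excited initial states. They left open the derivation of the exponents of both $t$ and $\ell$.

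In this paper we prove a two-sided law for the trace distance, which controls all observables of the block at once (Theorem 1). We then compute the exact profile with which the block relaxes (Theorem 2). The picture of propagating pairs behind these results is due to Calabrese and Cardy [11]; it is not assumed in the proofs.

Sections II and III present the model and the method. Section IV contains the results and their proofs, and Sec. V concludes.

## II. Model

We consider

$$H(h,\chi)=-\sum_x\Big[\frac{1+\chi}{2}\sigma^x_x\sigma^x_{x+1}+\frac{1-\chi}{2}\sigma^y_x\sigma^y_{x+1}-h\sigma^z_x\Big]$$

in the thermodynamic limit. The chain starts in the parity-even ground state at $(h_0,\chi_0)$ and evolves with $(h,\chi)\neq(h_0,\chi_0)$. We assume

$$\chi\ne0,\qquad (h,\chi^2)\neq(0,1),\qquad \chi_0\neq0\ \text{ or }\ |h_0|\ge1 .$$

This excludes a final XX chain, a flat band and an initial partially filled Fermi sea. Ising critical points and multicritical initial points are included.

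After the Jordan–Wigner transformation, $\Psi_x=(c_x,c_x^\dagger)^T$ evolves in momentum space with the matrix

$$2(h-\cos k)\tau^z+2\chi\sin k\,\tau^y=\varepsilon S,\qquad S=\cos\theta\,\tau^z+\sin\theta\,\tau^y,\quad\varepsilon\ge0 .$$

Let $\varepsilon^0,S^0,\zeta$ be the prequench counterparts of $\varepsilon,S,\theta$, and put $\Delta=\zeta-\theta$. Then

$$\varepsilon'=\frac{4\sin k\,[h-(1-\chi^2)\cos k]}{\varepsilon},\qquad
\sin\Delta=\frac{4\sin k\,[\chi_0(h-\cos k)-\chi(h_0-\cos k)]}{\varepsilon\varepsilon^0}.\tag{1}$$

The state is Gaussian. Its covariance $2\langle\Psi\Psi^\dagger\rangle-1$ is a Hermitian contraction on $\ell^2(\mathbb Z;\mathbb C^2)$ that anticommutes with the conjugation $\mathcal Cf=\tau^x\bar f$. Its symbol is $e^{-i\varepsilon tS}S^0e^{i\varepsilon tS}=\gamma_\infty+\delta$, where

$$\gamma_\infty=\cos\Delta\,S,\qquad \delta=\sin\Delta\,J,\qquad J=e^{-2i\varepsilon t}e_+e_-^\dagger+{\rm H.c.}\tag{2}$$

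Here $e_+$ is a unit vector with $Se_+=e_+$, and $e_-=(\cos\theta\,\tau^y-\sin\theta\,\tau^z)e_+$. Thus $J^2=1$ and $JS=-SJ$.

Let $P$ project on the sites $1,\dots,\ell$, and write $X_\ell=PXP$. The spin block has a density matrix $\rho_\ell(t)$ with covariance $(\gamma_\infty+\delta)_\ell$. The GGE state $\sigma_\ell$ has covariance $\gamma:=(\gamma_\infty)_\ell$ [8]. We study

$$D_\ell(t)=\tfrac12\|\rho_\ell(t)-\sigma_\ell\|_1,\qquad F_\ell(t)=\big\|\sqrt{\rho_\ell(t)}\sqrt{\sigma_\ell}\big\|_1^2 .$$

A *slow point* is a momentum $k_j\in[0,\pi]$ with $\varepsilon>0$ and $\varepsilon'=0$. With $u=k-k_j$ and $\varepsilon_j=\varepsilon(k_j)$, write

$$2\varepsilon\simeq2\varepsilon_j+b\,u^p,\qquad \sin\Delta\simeq a\,|u|^q(\operatorname{sgn}u)^r,\qquad a,b\neq0 .$$

We usually omit the index $j$ on these constants. Equation (1) gives the following possibilities.

- Each end $k_j=0,\pi$ is slow unless the gap closes there. It has $r=1$ and $p=2$, except that $p=4$ on the boundary line $h=(1-\chi^2)\cos k_j$.
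- At a slow end, $q=0$ if the initial state is *critical at* $k_j$, meaning $h_0=\cos k_j$ and $\chi_0\neq0$. Otherwise $q=1$, or $q=3$ for tuned parameters.
- In the incommensurate phase $|h|<|1-\chi^2|$ there is one interior slow point. It has $p=2$ and $q=r=0$, or $q=r=1$ for tuned parameters.

For each slow point define

$$B_j=\begin{cases}\big[\ell\,(\ell/t)^{(2q+1)/(p-1)}\big]^{1/2},& t\le\ell^p,\\[2pt] \ell^{1+r}\,t^{-(q+1+r)/p},& t\ge\ell^p,\end{cases}\qquad z_j=\frac{2q+p}{2q+1}.\tag{3}$$

Thus $B_j=1$ at $t=\ell^{z_j}$. Put $B=\sum_jB_j$ and $z=\max_jz_j>1$.

## III. Method

### A. Distances between Gaussian states

Write $D(\Gamma,\Gamma')$ for the trace distance of the Gaussian states with covariances $\Gamma,\Gamma'$. We use Theorem 1 of Bittel, Mele, Eisert and Leone [12], which in our normalization reads

$$D(\Gamma,\Gamma')\le\tfrac14\|\Gamma-\Gamma'\|_1 .\tag{4}$$

This bound is too weak when many nearly pure modes contribute. The next lemma brings in the Hilbert–Schmidt norm $\|\cdot\|_2$, whose role for Gaussian states goes back to Ref. [13]. A pure-state version of part (b) is in Ref. [12].

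**Lemma 1.** (a) If $Z^\dagger=-Z$ and $Z$ commutes with $\mathcal C$, then
$$D(\Gamma,\Gamma')\le\|Z\|_2+\|Z\|_2^2+\|\Gamma'-\Gamma-[Z,\Gamma]\|_1 .$$
(b) $D(\Gamma,\Gamma')\ge c\min\{1,\|\Gamma'-\Gamma\|_2\}$, with an absolute constant $c>0$.

*Proof.* In a basis of Majorana operators $m_a$, covariances are Hermitian and purely imaginary. For such a matrix $X$, let $\hat X=\frac14\sum X_{ab}m_am_b$. Wick's theorem gives
$$\operatorname{Var}\hat X=\tfrac18\operatorname{tr}[(1+\Gamma)X(1-\Gamma)X]\le\tfrac12\|X\|_2^2 .$$
Hence $|\langle e^{i\hat X}\rangle|^2\ge1-\frac12\|X\|_2^2$.

(a) The rotation $\Gamma\mapsto e^Z\Gamma e^{-Z}$ is implemented by $e^{i\hat X}$ with $X=\pm iZ$. Applying this unitary to a purification shows that it moves the state by at most $\|Z\|_2$. Also $\|e^Z\Gamma e^{-Z}-\Gamma-[Z,\Gamma]\|_1\le2\|Z\|_2^2$ by Taylor's formula. Now use (4).

(b) Put $E=\Gamma'-\Gamma$, $d=\min\{1,\|E\|_2\}$, $Y=dE/(10\|E\|_2^2)$ and $X=\arctan Y$. Then $\|Y\|_2\le1/10$. Wick's theorem gives the standard formula
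$$G(\Gamma):=\langle e^{-2i\hat X}\rangle^2=\det(\cos X)\det(1+i\Gamma Y).$$
We have $|G(\Gamma)|\ge0.98$ and $|G(\Gamma')-G(\Gamma)|\le4D$. Moreover,
$$\log\frac{G(\Gamma')}{G(\Gamma)}=\int_0^1 \operatorname{tr}\big[(1+i(\Gamma+vE)Y)^{-1}\,iEY\big]dv .$$
This differs from $i\operatorname{tr}EY=id/10$ by at most $2\|E\|_2\|Y\|_2^2\le d/50$. The claim follows. ∎

### B. Stationary phase on a block

For each slow point put
$$K=\max\{(\ell/t)^{1/(p-1)},\,t^{-1/p}\},\qquad M=tK^p=\max\{1,\ell K\}.$$
Here $K$ is the width of the relevant momentum window, and $M$ counts its modes in the block. In these terms $B_j=K^qM^{1/2}$ for $t\le\ell^p$, and $B_j=K^q(\ell K)^{1+r}$ otherwise.

Consider any sequence with $\ell\to\infty$ and $t\ge\ell^z$, so that $K\to0$ and $B\lesssim1$. Pass to a subsequence along which every $M_j$ converges in $[1,\infty]$. If $M_j\to\infty$, then $z_j<p$, so $q\ge1$.

Let $\psi_j(k)$ be smooth even cutoffs with small disjoint supports, equal to $1$ near $\pm k_j$. Let $\Theta$ be a smooth even bump, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Fix a large constant $R$ and set
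$$\delta^j=\psi_j\delta\quad(M_j\text{ bounded}),\qquad \delta^j=\Theta(u/RK)\,\delta\quad(M_j\to\infty).$$
For an interior point, $\delta^j$ includes the mirror piece at $-k_j$; we estimate the two pieces separately.

**Lemma 2.** Along such a sequence:

(a) If $M_j$ is bounded, then $\|\delta^j_\ell\|_1\lesssim B_j$.

(b) If $M_j\to\infty$, then $\|\delta^j_\ell\|_2^2=16N_j(1+o(1))$, where
$$N_j=\frac{d_j\,a^2(p-1)}{8\pi(2q+1)(2q+p)}\;\ell\Big(\frac{\ell}{p|b|t}\Big)^{\frac{2q+1}{p-1}},\tag{5}$$
with $d_j=1$ at an end and $d_j=2$ in the interior.

(c) $\|\delta_\ell-\sum_j\delta^j_\ell\|_1=o(B)$.

(d) $\|\delta_\ell\|_2^2=\sum_j\|\delta_\ell^j\|_2^2+o(B^2)\gtrsim B^2$.

The number $N_j$ is the leading term of
$$\int_0^\pi\frac{dk}{2\pi}\,\frac{\sin^2\Delta}{4}\,(\ell-2t|\varepsilon'|)_+$$
near $k_j$. It counts the pairs with both members inside the block.

*Proof.* Write the kernel of a piece localized at $k_j$ as $e^{ik_jx}g(x)$. The Fourier integral defines $g$ for all real $x$. We need two estimates.

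The first is
$$\big\|\big(e^{ik_j(x-x')}g(x-x')\big)_{x,x'=1}^\ell\big\|_1\lesssim\ell\sup_{|x|\le2\ell}\big(|g|+\ell|g'|\big).\tag{6}$$
To prove it, cut off $y\mapsto\ell g(\ell y)$ smoothly outside $[-1,1]$ and expand it in a Fourier series of period $4$. The sum of the moduli of the coefficients is bounded by the $C^1$ norm. Each matrix $\ell^{-1}e^{i\pi m(x-x')/2\ell}$ is a rank-one projector.

The second concerns the part $g_>$ obtained by inserting $1-\Theta(u/RK)$. The amplitudes in (2) have $n$th derivatives $O(|u|^{q-n})$. On a dyadic shell $|u|\sim\Lambda\gtrsim RK$, rescale $u$ by $\Lambda$. For $|x|\le2\ell$ and large $R$, the phase $ux\mp2\varepsilon t$ then has first derivative of modulus $\gtrsim t\Lambda^p$, and higher derivatives $O(t\Lambda^p)$. Integrating by parts and summing over shells gives, for every large $m$,
$$|g_>^{(n)}(x)|\le C_m(RK)^{q+1+n}(R^pM)^{-m},\qquad n=0,1 .\tag{7}$$

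*Bounded $M$.* The inner region and (7) give $|g|\lesssim K^{q+1}$ and $|g'|\lesssim K^{q+2}$. If $r=1$, then also $|g(0)|\lesssim K^{q+2}$. At an end this holds because the even part of $\delta$ is $-\sin\Delta\sin\theta\cos(2\varepsilon t)\tau^z=O(|u|^{q+1})$. In the interior it is the standard $t^{-3/2}$ bound for an amplitude vanishing at a nondegenerate stationary point. Now (6) proves (a).

Apply dominated convergence to the inner region and let $R\to\infty$ in (7). Uniformly for $|x|\le2\ell$, we get
$$K^{-q-1}g(x)=e^{-2i\varepsilon_jt}I(Kx)\,e_+e_-^\dagger+e^{2i\varepsilon_jt}\,\overline{I(-Kx)}\,e_-e_+^\dagger+o(1),\tag{8}$$
$$I(y)=a\int\frac{d\xi}{2\pi}\,|\xi|^q(\operatorname{sgn}\xi)^re^{i\xi y-ibM\xi^p},$$
with $e_\pm$ evaluated at $k_j$. The same holds after one derivative in $Kx$.

The derivative $I^{(r)}(0)$ is a nonzero multiple of $\Gamma((q+r+1)/p)$. Hence $|g(x)|\gtrsim K^{q+1}(K\ell)^r$ for a fixed fraction of the $x$ in $[-\ell/2,\ell/2]$. Since
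$$\|\delta^j_\ell\|_2^2=\sum_x(\ell-|x|)_+\|g(x)\|_2^2 ,\tag{9}$$
each piece has Hilbert–Schmidt norm $\gtrsim B_j$.

*Diverging $M$.* Freezing $e_\pm$ at $k_j$ causes a relative $L^2$ error $O(K)$, and makes the two terms of $J$ orthogonal. Let $f$ be the scalar kernel of one term and $\hat f$ its symbol. Then
$$\sum_x|f(x)|^2e^{i\tau x/\ell}=\int\frac{du}{2\pi}\,\overline{\hat f(u)}\,\hat f(u-\tau/\ell).$$
In the variable $\xi=u/K$ the shift is $\tau/M\to0$, while the phase difference tends to $\pm\tau pb\,\xi^{p-1}$.

By Lévy's continuity theorem, the distribution of $x/\ell$ under $K^{-2q-1}|f(x)|^2$ converges weakly. Its limit is the distribution of $\pm pb\,\xi^{p-1}$ under $a^2|\xi|^{2q}\Theta(\xi/R)^2d\xi/2\pi$. Integrating $(1-|x|/\ell)_+$ in (9) gives the value in (b). The cross term between $\pm k_j$ is treated below.

*Remainder.* By (6) and (7), the part of $\psi_j\delta$ discarded when $M_j\to\infty$ has trace norm $o(B_j)$. Away from the slow points, integration by parts gives $O(t^{-\infty})$ wherever the symbol is smooth.

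At a gap-closing momentum of $H$, use the smooth branches of $\pm\varepsilon$ and $\pm S$; the velocity there is nonzero. The amplitude is then smooth unless $h_0=h$ and $\chi_0\neq0$. In that case it is continuous and piecewise smooth, so (6) gives $O(\ell^2t^{-2})$. The opposite end is then a slow point with $q=1$, by (1), and $B\gtrsim\ell^2t^{-3/2}$. This proves (c).

*Cross terms.* Take $\ell^2$ norms over $|x|\le\ell$. Every piece satisfies $\|g\|\lesssim B_j/\sqrt\ell$, and its discrete gradient satisfies $\|\nabla g\|\lesssim(K+1/\ell)B_j/\sqrt\ell$. This follows from the pointwise bounds for bounded $M$, and from Plancherel's theorem otherwise.

The cross term of two pieces contains a factor $e^{ik'x}$ with a fixed $k'\ne0$ modulo $2\pi$. Summation by parts bounds it by $O(K_i+K_j+1/\ell)B_iB_j$. This completes (b) and (d). ∎

## IV. Results

### A. Scaling law of a block

**Theorem 1.** For every quench of Sec. II there are $c,C>0$ and $\ell_0$ such that, for all $\ell\ge\ell_0$ and all $t>0$,
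$$c\min\{1,B\}\le D_\ell(t)\le C\min\{1,B\}.$$

For any sufficiently small fixed accuracy, the relaxation time is therefore of order $\ell^z$. Apart from the tuned cases, the law is as follows.

| Final point | Initial state | $B$ for $t\ge\ell^z$, up to constants | $z$ |
|---|---|---|---|
| commensurate | not critical at a slow point | $\ell^2t^{-3/2}$ | $4/3$ |
| commensurate | critical at a slow point | $\ell^2t^{-1}$ | $2$ |
| incommensurate | any | $\ell\,t^{-1/2}$ | $2$ |
| boundary | not critical at the $p=4$ point | $\min\{\ell\,t^{-1/2},\ \ell^2t^{-3/4}\}$ | $2$ |
| boundary | critical at the $p=4$ point | $\ell^2t^{-1/2}$ | $4$ |

The final point may itself be critical. At fixed $\ell$ the exponents are those of Refs. [1–3], now proved for the slowest observable of the block.

The fourth row contains an extra regime: a large block decays as $t^{-1/2}$ throughout $\ell^2\ll t\ll\ell^4$. The second and fifth rows apply to every fixed $\chi_0\neq0$. Hence the slower laws $t^{-1/2}$ and $t^{-1/4}$ reported near the multicritical point in Ref. [3] can only be transients.

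*Proof.* Take a sequence as in Lemma 2. Lemmas 1(b) and 2(d) give $D_\ell\gtrsim B$.

For the upper bound, let $\delta^s$ be the sum of the $\delta^j$ with $M_j\to\infty$. At these points $q\ge1$, so $|\cos\Delta|\to1$ and $\psi_j\gamma_\infty$ is smooth. Define
$$W=\frac{\delta^s\gamma_\infty}{2\cos^2\Delta}.$$
Because $J$ and $S$ anticommute, $W$ is anti-Hermitian and $[W,\gamma_\infty]=\delta^s$. It also commutes with $\mathcal C$. Furthermore,
$$\|W_\ell\|_2^2\le\ell\int\frac{dk}{2\pi}\|W(k)\|_2^2\lesssim B^2 .$$

Restriction to the block produces the error
$$\delta^s_\ell-[W_\ell,\gamma]=PW(1-P)\gamma_\infty P+{\rm H.c.}$$
The part $W^j$ of $W$ near $\pm k_j$ satisfies $W^j=W^j\psi_j$. Therefore
$$W^j(1-P)\gamma_\infty P=W^j(1-P)\psi_j\gamma_\infty P-W^j[\psi_j,P]\gamma_\infty P .$$
The commutator of $P$ with a fixed smooth symbol has bounded trace norm, since its commutator with a shift by $x$ sites has rank $O(|x|)$. As $\|W^j\|\lesssim K^q=B_jM^{-1/2}$, we obtain
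$$\|\delta^s_\ell-[W_\ell,\gamma]\|_1=o(B).\tag{10}$$
Lemma 1(a) with $Z=W_\ell$, together with Lemma 2(a,c), gives $D_\ell\lesssim B$.

Every sequence has such a subsequence. Hence $D_\ell\asymp B$ holds uniformly for $\ell\ge\ell_0$ and $t\ge\ell^z$.

It remains to show that $D_\ell\ge c$ for $t<\ell^z$. The distance is nondecreasing in $\ell$. For $t\ge\ell_0^z$, compare with the block of length $\lfloor t^{1/z}\rfloor$. For $0\le t\le\ell_0^z$ we have $\delta\ne0$, so continuity and compactness give the bound after enlarging $\ell_0$. ∎

### B. Crossover to the steady state

Now put $t=s\ell^z$ with $s>0$ fixed. Call a slow point *dominant* if $z_j=z$. A dominant point is *dilute* if $q\ge1$ and *dense* if $q=0$. Let $N$ be the sum of (5) over the dilute points; it does not depend on $\ell$.

For a dense point, let $\mathcal A_j$ be the operator on $L^2(0,1)$ with kernel
$$\mathcal A_j(y-y')=\int\frac{d\xi}{2\pi}(\operatorname{sgn}\xi)^r\,e^{i\xi(y-y')-ibs\xi^p}.\tag{11}$$
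It is a contraction, and it is trace class because its kernel is smooth. For $r=1$ it is antisymmetric, so its singular values occur in equal pairs. Denote the singular values by $\lambda_{ji}$, counting each pair once when $r=1$.

Let $\omega(n,\lambda)$ be the two-mode Gaussian state with both occupations equal to $n$ and pair amplitude $\lambda\sqrt\nu$, where $\nu=n(1-n)$. In the basis $|00\rangle,|11\rangle,|01\rangle,|10\rangle$,
$$\omega(n,\lambda)=\begin{pmatrix}(1-n)^2+\lambda^2\nu&\lambda\sqrt\nu\\ \lambda\sqrt\nu&n^2+\lambda^2\nu\end{pmatrix}\oplus\nu(1-\lambda^2)\,\mathbb 1_2 .$$
A $2\times2$ calculation shows that its fidelity with $\omega(n,0)$ is
$$f(n,\lambda)=\Big[2\nu\sqrt{1-\lambda^2}+\sqrt{(1-2\nu)^2+\lambda^2\nu(1-4\nu)}\Big]^2 .$$
With $n_j=(1-|\cos\Delta(k_j)|)/2$, define the products over dense points
$$\rho_*=\bigotimes_{j,i}\omega(n_j,\lambda_{ji}),\qquad \sigma_*=\bigotimes_{j,i}\omega(n_j,0).$$
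Norms involving these states mean limits of finite products, which exist by (4). Finally, let $\Phi_N$ project on the qubit state $e^{-N/2}|0\rangle+(1-e^{-N})^{1/2}|1\rangle$.

**Theorem 2.** For every quench of Sec. II, as $\ell\to\infty$,
$$F_\ell(s\ell^z)\to e^{-3N}\prod_{j,i}f(n_j,\lambda_{ji}),$$
$$D_\ell(s\ell^z)\to\tfrac12(1-e^{-2N})+\tfrac12\big\|\Phi_N\otimes\rho_*-e^{-2N}\Phi_0\otimes\sigma_*\big\|_1 .$$

Three cases are especially simple.

*Quench from a noncritical point to the commensurate phase or its boundary.* There is no dense point, and
$$F_\ell\to e^{-3N},\qquad D_\ell\to\tfrac12\Big[1-e^{-2N}+\sqrt{(1+e^{-2N})^2-4e^{-3N}}\Big].\tag{12}$$
For the Ising chain $\chi=\chi_0=1$ with $|h_0|\neq1$, including $h=\pm1$, we have $t=s\ell^{4/3}$ and
$$N=\frac{(h-h_0)^2}{6144\pi|h|^3s^3}\left[\frac{|1-h|}{(1-h_0)^2}+\frac{|1+h|}{(1+h_0)^2}\right].$$
The exponent $3N$ has a direct meaning. The probability of finding no pair is $e^{-N}$. In the GGE the same modes are filled independently, and are all empty with probability $e^{-2N}$.

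*Quench from a critical point.* In the second and fifth rows of the table, the only dominant point is the critical momentum, where $n_j=1/2$. Therefore
$$F_\ell\to\det\frac{1+\sqrt{1-\mathcal A^\dagger\mathcal A}}{2},\tag{13}$$
with $r=1$ and $p=2$ or $4$ in (11).

*Quench to the incommensurate phase.* At a dense interior point, (11) is proportional to $e^{i(y-y')^2/4bs}$. Removing the factors that depend only on $y$ or $y'$ leaves a finite Fourier transform. The $\lambda_{ji}^2$ are thus the prolate spheroidal eigenvalues [14] of the sine kernel $\sin[(y-y')/4|b|s]/[\pi(y-y')]$ on $(0,1)$.

*Proof of Theorem 2.* We find modes in the block on which the two states take the above forms, and show that the states agree on all other modes. Fix a small $\eta>0$. We send $\ell\to\infty$ first and $\eta\to0$ afterwards. Constants in $O(\eta)$ are independent of $\eta$.

**Step 1: modes at a dilute point.** Here $M$ grows as a positive power of $\ell$, and $MK^{2q}\asymp1$. Cover the momenta in $(0,\pi)$ with $p|b||u/K|^{p-1}<1$ by disjoint bins of width $\eta K$.

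In each bin take a smooth window $G(k)$, supported in the bin and of fixed shape in the variable $u/K$. Choose it so that $\sum_m|G(k+mw)|^2$ is constant, where $w=(1-\eta)\eta K$. After normalization, the functions $G(k)e^{-ikx_\alpha}$ with $x_\alpha\in(2\pi/w)\mathbb Z$ are orthonormal. Put
$$v_\alpha=G(k)e^{-ikx_\alpha}e_+(k),\qquad v'_\alpha=Jv_\alpha .$$
The vectors $v_\alpha,v'_\alpha,\mathcal Cv_\alpha,\mathcal Cv'_\alpha$, over all bins, are exactly orthonormal. Indeed, $v$ and $v'$ have opposite eigenvalues of $S$, and their conjugates have negative momenta.

Keep those $\alpha$ for which both $x_\alpha$ and $x_\alpha-2t\varepsilon'(k)$ lie in $[\eta\ell,(1-\eta)\ell]$ for all $k$ in the bin. There are $O(M)$ of them. For $x$ outside the block, each integration by parts gains a factor $[K(\eta\ell+\operatorname{dist}(x,[1,\ell]))]^{-1}$. The retained vectors therefore lie in the block up to $O(\ell^{-\infty})$.

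Let $\Delta_\alpha$ be the value of $\Delta$ at the bin center, and set $n_\alpha=(1-|\cos\Delta_\alpha|)/2$ and $\lambda_\alpha=1$. Each bin contains $(w/2\pi)(\ell-2t|\varepsilon'|-O(\eta\ell))_+$ retained values of $\alpha$. Summing over all dilute points gives a Riemann sum, so
$$\max_\alpha n_\alpha\to0,\qquad\sum_\alpha n_\alpha\to N_\eta,\qquad\lim_{\eta\to0}N_\eta=N .\tag{14}$$

**Step 2: modes at a dense point.** Choose smooth singular functions with $\mathcal A_j\varphi_i'=\lambda_{ji}\varphi_i$. Keep finitely many, so that the omitted singular values sum to less than $\eta$. On the block define
$$v_\alpha(x)=\ell^{-1/2}e^{ik_jx}\varphi_i(x/\ell)\,e_+,\qquad v'_\alpha(x)=\ell^{-1/2}e^{ik_jx+2i\varepsilon_jt}\varphi'_i(x/\ell)\,e_- ,$$
with $\lambda_\alpha=\lambda_{ji}$ and $\Delta_\alpha=\Delta(k_j+0)$.

At an end, use the normal form of an antisymmetric operator, in which the $\varphi_i$ and $\overline{\varphi'_i}$ together are orthonormal. In both cases the vectors $v,v',\mathcal Cv,\mathcal Cv'$ are asymptotically orthonormal. They concentrate in momentum at $\pm k_j$, where $\gamma_\infty$ is continuous.

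By (6) and (8), $\delta^j_\ell$ equals, up to $o(1)$ in trace norm, the operator obtained by sampling its limit kernel. Identify lattice vectors with step functions on $(0,1)$. The sampled kernel $\ell^{-1}\mathcal A_j((x-x')/\ell)$ then converges to $\mathcal A_j$ in trace norm. This follows term by term from the absolutely convergent Fourier series used to prove (6).

**Step 3: the model states.** Project all selected vectors on the block. Their Gram matrix is $1+o(1)$ in trace norm: the dilute part has error $O(\ell^{-\infty})$, and the remaining error has bounded rank and vanishing norm. Symmetric orthonormalization commutes with $\mathcal C$ and changes the operators below by $o(1)$ in trace norm. We may thus regard the vectors as an orthonormal family in the block. Let $Q\le P$ project on their span.

Define operators on this span by
$$\gamma_1v_\alpha=\cos\Delta_\alpha\,v_\alpha,\qquad\gamma_1v'_\alpha=-\cos\Delta_\alpha\,v'_\alpha,$$
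$$\delta_1v_\alpha=\lambda_\alpha\sin\Delta_\alpha\,v'_\alpha,\qquad\delta_1v'_\alpha=\lambda_\alpha\sin\Delta_\alpha\,v_\alpha ,$$
and extend them to anticommute with $\mathcal C$. In suitable modes, $\gamma_1+\delta_1$ and $\gamma_1$ are the covariances of $\bigotimes_\alpha\omega(n_\alpha,\lambda_\alpha)$ and $\bigotimes_\alpha\omega(n_\alpha,0)$.

Write $Q^{\rm dil}$, $\delta_1^{\rm dil}$ and $\delta_1^{\rm den}$ for the dilute and dense parts. Let $W_1=\delta_1\gamma_1/(2\cos^2\Delta_\alpha)$ on the dilute modes and zero elsewhere, so that $[W_1,\gamma_1]=\delta_1^{\rm dil}$.

Across a dilute bin, $\cos\Delta$ varies by $O(\eta K^{2q})$ and $\tan\Delta$ by $O(\eta K^q)$. Since there are $O(M)$ dilute modes, Steps 1 and 2 give, for large $\ell$,
$$\|\gamma Q-\gamma_1\|_1+\|WQ^{\rm dil}-W_1\|_2+\Big\|\sum_{j\ \rm dense}\delta^j_\ell-\delta_1^{\rm den}\Big\|_1=O(\eta).\tag{15}$$
With $\gamma_2=(P-Q)\gamma(P-Q)$, it follows that $\|\gamma-\gamma_1\oplus\gamma_2\|_1=O(\eta)$. By (4), $\sigma_\ell$ is within $O(\eta)$ of the state with covariance $\gamma_1\oplus\gamma_2$.

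**Step 4: the remaining modes.** We compare $\gamma'=\gamma+\delta_\ell$ with $\tilde\gamma=(\gamma_1+\delta_1)\oplus\gamma_2$, using $Z=W_\ell-W_1$.

Nondominant points have $B_j\to0$. Lemma 2, (10) and (15) give, with errors in trace norm,
$$\gamma'-\tilde\gamma=\delta^s_\ell-\delta_1^{\rm dil}+O(\eta),$$
$$[Z,\tilde\gamma]=\delta^s_\ell-\delta^{\rm dil}_1+[Z,\delta_1]+O(\eta).$$
The extra term satisfies $\|[Z,\delta_1]\|_1\le2\|Z\|_2\|\delta_1\|_2\lesssim\|Z\|_2$.

The calculation in Lemma 2(b,d) applies to $W$, whose amplitudes have asymptotically half the modulus of those of $\delta^s$. It gives $\|W_\ell\|_2^2\to4N$. Also $\|W_1\|_2^2=\sum_{\alpha\ \rm dilute}\tan^2\Delta_\alpha\to4N_\eta$. By (15), $\operatorname{tr}W_1^\dagger W_\ell=\|W_1\|_2^2+O(\eta)$. Hence
$$\limsup_{\ell\to\infty}\|Z\|_2^2\le4(N-N_\eta)+O(\eta).$$
Lemma 1(a) shows that $D(\tilde\gamma,\gamma')$ vanishes in the double limit.

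The common factor with covariance $\gamma_2$ drops out of both distance and fidelity. Fidelity is continuous in trace norm, uniformly in the dimension. It therefore suffices to compare the two model products.

**Step 5: the dilute factor.** On the dilute modes the first state is the pure state
$$|\Omega\rangle=\bigotimes_\alpha\big(\sqrt{1-n_\alpha}\,|00\rangle+\sqrt{n_\alpha}\,|11\rangle\big).$$
By (14), its squared overlap with the vacuum tends to $e^{-N_\eta}$.

The second state is $w_0|0\rangle\langle0|+\sigma'$, where $w_0\to e^{-2N_\eta}$ and $\|\sigma'\|\le\max_\alpha n_\alpha/(1-n_\alpha)\to0$. Compressing $\sigma'$ to the orthogonal complement of $|0\rangle$ and $|\Omega\rangle$ is a change of rank at most four, so it is $o(1)$ in trace norm.

The compressed part contributes $\frac12(1-w_0)$ to the distance. The span of $|0\rangle$ and $|\Omega\rangle$ is the qubit in the theorem. The dilute fidelity is $\prod_\alpha[1-3n_\alpha(1-n_\alpha)]\to e^{-3N_\eta}$. Including the dense factors and letting $\eta\to0$ completes the proof. ∎

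### C. Quench from the vicinity of a critical point

We return to the correlator $C_{nn}=\langle c_n^\dagger c_n\rangle$ of Ref. [3]. By (2), its deviation from the steady value is
$$\delta C_{nn}(t)=\frac1{2\pi}\int_0^\pi\sin\Delta\,\sin\theta\,\cos(2\varepsilon t)\,dk .$$

**Proposition 1.** Let $h\ne1$, and let either $|h|>|1-\chi^2|$ or $h=1-\chi^2$. Then $k=0$ is a slow point, with $p=2$ or $4$ respectively. Take $h_0=1+\delta h$ and $\chi_0\ne0$, and put $m=|\delta h/\chi_0|$. As $t\to\infty$, uniformly for bounded $mt^{1/p}$,
$$\delta C_{nn}(t)=\frac{\chi\operatorname{sgn}\chi_0}{2\pi(h-1)}\,t^{-2/p}\Big\{\operatorname{Re}\big[e^{2i\varepsilon(0)t}\mathcal F(mt^{1/p})\big]+o(1)\Big\},$$
$$\mathcal F(w)=\int_0^\infty\frac{\xi^2e^{ib\xi^p}}{\sqrt{\xi^2+w^2}}\,d\xi .$$

*Proof.* The point $k=\pi$ and the nonstationary momenta contribute $O(t^{-3/2})$. Near $k=0$ we have $\varepsilon^0\asymp(k^2+m^2)^{1/2}$, so the amplitude has $n$th derivative $O(k^{1-n})$ uniformly in $m$. Thus (7) holds uniformly.

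For $k$ and $m$ of order $t^{-1/p}$, Eq. (1) gives
$$\sin\Delta\sin\theta=\frac{\chi\operatorname{sgn}\chi_0}{h-1}\,\frac{k^2}{\sqrt{k^2+m^2}}\,(1+o(1)).$$
Apply dominated convergence on $k\le2Rt^{-1/p}$, and then let $R\to\infty$. ∎

The same tail estimate gives $|\mathcal F(0)|=\Gamma(2/p)/(p|b|^{2/p})$ and $|w\mathcal F(w)|\to\Gamma(3/p)/(p|b|^{3/p})$ as $w\to\infty$. The envelope therefore crosses from $t^{-2/p}$ to $t^{-3/p}/m$. These asymptotes meet at
$$\tau_c=\frac1{|b|}\left[\frac{\Gamma(3/p)}{\Gamma(2/p)}\right]^p\left|\frac{\chi_0}{\delta h}\right|^p .$$
The crossover exponent is $\kappa=p$. This proves the value $2$ fitted in Ref. [3] for the commensurate phase. On the boundary the asymptotic value is $4$, rather than the fitted $2.5$.

### D. Quench from an excited state

Reference [10] considers Ising eigenstates with an excitation fraction $m(k)$. For even $m$ the initial covariance is $w(k)S^0$, where $w=1-2m$.

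**Proposition 2.** Let $\chi=\chi_0=1$ and $h\neq0,h_0$. Suppose that $w$ is smooth away from the slow points. At each slow point, suppose that it equals $|u|^{\beta_j}$ times a smooth nonvanishing function, with $\beta_j\ge0$. Then, for $\ell\ge\ell_0$ and $t\ge\ell^2$,
$$D_\ell(t)\asymp\ell^2t^{-\mu},\qquad \mu=1+\tfrac12\min_j(q_j+\beta_j).$$

*Proof.* Both $\gamma_\infty$ and $\delta$ are multiplied by $w$, which replaces $q_j$ by $q_j+\beta_j$. Every $M_j$ equals $1$. This case of Lemma 2 uses only the derivative bounds, leading term and parity of the amplitude, so $q$ need not be an integer. The remainder is $O(t^{-\infty})$ because $h_0\neq h$. Now apply (4) and Lemma 1(b). ∎

At fixed $\ell$ the GGE state has full rank, since $|w\cos\Delta|<1$ almost everywhere. The Bures distance therefore has the same exponent $\mu$.

For $w=\cos^2(k/2)$, the proposition gives the values $3/2,\ 5/2,\ 1,\ 2,\ 3/2$ fitted in Ref. [10] for five representative quenches. Square-root zeros give $5/4$ and $7/4$, which are also on their list. Varying $\beta_j$ gives every $\mu\ge1$, so the exponents are not confined to a discrete set.

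## V. Summary and Discussion

We have determined the trace distance between a block of the quenched XY chain and its steady state, uniformly in block length and time. We have also found the exact limit of this distance, and of the fidelity, at the relaxation time. The gap closing of a critical initial state raises the exponent of that time from $4/3$ to $2$ in the commensurate phase, and from $2$ to $4$ on its boundary. It also replaces the Poisson profile (12) by the determinant (13).

The constants in Theorem 1 depend on the quench. We do not claim uniformity as $\chi\to0$, where Ref. [3] observes further crossovers. Symmetry-broken initial states and interacting chains are also not covered, because their reduced states are not Gaussian.
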